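\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\X{\mathcal{X}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\m{\mathfrak{m}}
\def\col{\operatorname{col}}
\def\row{\operatorname{row}}
\def\ind{\operatorname{ind}}
\def\NW{\mathrm{NW}}
\def\NE{\mathrm{NE}}
\def\SW{\mathrm{SW}}
\def\hf{\tfrac12}

\title[Lci Schubert varieties of affine type $A$]{Local complete intersection Schubert varieties in the flag variety of affine type $A$}
\author{Claude}
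\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A variety is a local complete intersection if it is locally cut out of a smooth variety by a regular sequence. We determine which Schubert varieties in the affine flag variety of type $A$ have this property. They are indexed by the affine permutations that avoid six patterns, and by an explicit family of spiral permutations and their inverses. This extends the theorem of \'Ulfarsson--Woo for the finite flag variety.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{UW}, \'Ulfarsson and Woo proved that a Schubert variety in the flag variety of $GL_n(\C)$ is a local complete intersection (lci) exactly when its permutation avoids the patterns
\begin{equation}\label{eq:six}
52341,\quad 53241,\quad 52431,\quad 35142,\quad 42513,\quad 351624.
\end{equation}
In this paper, we classify the lci Schubert varieties in the flag variety of affine type $A$, where to our knowledge the question was open. The answer (Theorem~\ref{thm:main}) is no longer a pattern avoidance condition. Besides the affine permutations avoiding \eqref{eq:six}, it consists, up to translation and inversion, of those with window
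\[
[\alpha_1,\ldots,\alpha_p,\ \beta_1+p+1,\ldots,\beta_q+p+1,\ p+1-mn],
\]
where $m\ge2$, $p\ge 0$, $q\ge1$, $p+q=n-1$, and $\alpha\in S_p$ and $\beta\in S_q$ avoid
\begin{equation}\label{eq:block}
4123,\quad 4213,\quad 4132,\quad 35142,\quad 42513,\quad 351624.
\end{equation}
Applied to maximal coset representatives, the theorem also settles the question for the affine Grassmannian and all partial affine flag varieties of type $A$.

In finite type $A$, the study of singularities through patterns goes back to the smoothness criterion of Lakshmibai--Sandhya \cite{LS}. Woo and Yong characterized the Gorenstein Schubert varieties \cite{WY06} and introduced interval pattern embeddings to treat general local properties \cite{WY08}. The complete intersections among matrix Schubert varieties were found by Hsiao \cite{Hs} and described by patterns in \cite{UW}, and Gao--Yong \cite{GY} gave minimal generators for all Schubert determinantal ideals.

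In affine type $A$, Billey--Crites \cite{BC} showed that the rationally smooth Schubert varieties are indexed by the affine permutations avoiding $3412$ and $4231$, together with a family of twisted spirals. Richmond--Slofstra \cite{RS} showed that the smooth ones are exactly those avoiding these two patterns. Our answer has the same shape as that of \cite{BC}, with a larger exceptional family. For singularities in affine Grassmannians see \cite{MOV,KuL,BM}. Apart from smooth varieties and those of finite type, the standard lci examples there are the varieties of all sublattices of a given colength, which are smoothly equivalent to open subsets of nilpotent cones; cf.\ \cite{Lu}.

We work with minors of infinite periodic matrices, as Elek--Huang \cite{EH} do for opposite Schubert varieties. Periodicity identifies variables, so the equations of finite type can become redundant or factor. To control this, we use the following tools:
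\begin{itemize}
\item[(A)] A count of generators per period, which transfers the lci property from long finite permutations to affine ones (Proposition~\ref{prop:avoid});
\item[(B)] Local obstructions to the lci property, coming from syzygies among periodic minors, which can be read off from the graph of the permutation (Lemmas~\ref{lem:cramer} and~\ref{lem:box}).
\end{itemize}
Our proof relies on the theorem of \'Ulfarsson--Woo, recalled as Theorem~\ref{thm:UW}.

\section{Periodic matrices and local coordinates}\label{sec:setup}

The standard facts in this section can be found in \cite{Ku}, \cite{Ma} and \cite[Section 8.3]{BB}. Fix $n\ge2$. Let $e_1,\ldots,e_n$ be the standard basis of $\C((t))^n$, and put $e_{j-n}=te_j$ for all $j\in\Z$. An element $M\in G:=GL_n(\C((t)))$ is then a $\Z\times\Z$ matrix with $M_{p+n,q+n}=M_{pq}$ and with $M_{pq}=0$ for $p-q\gg0$. The \textbf{Iwahori subgroup} $\I$ is given by $M_{pq}=0$ for $p>q$ and $M_{pp}\neq0$. A point $M\I$ of the \textbf{affine flag variety} $G/\I$ is the chain of lattices $L_j=ME_j$, where $E_j$ is the $\C[[t]]$-span of the $e_i$ with $i\le j$.

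An \textbf{affine permutation} is a bijection $w:\Z\to\Z$ with $w(a+n)=w(a)+n$. We write $w=[w(1),\ldots,w(n)]$ and identify $w$ with the matrix $e_a\mapsto e_{w(a)}$. Its \textbf{index} is $\ind(w)=\frac1n\sum_{a=1}^n(w(a)-a)$. It \textbf{contains} $\pi\in S_k$ if $w(a_1),\ldots,w(a_k)$ are in the same relative order as $\pi$ for some integers $a_1<\cdots<a_k$, and \textbf{avoids} $\pi$ otherwise. We have $G=\bigsqcup_w\I w\I$. The \textbf{Schubert variety} $\X^w$ is the reduced closure of $\I w\I/\I$.

The \textbf{dots} of $w$ are the points $P=(\col P,\row P)=(a,w(a))$ of the plane. Columns increase to the east and \emph{rows increase to the north}. Put $\delta=(n,n)$. A \textbf{strand} is an orbit of dots under $\Z\delta$. An \textbf{inversion} is a pair of dots with $Q$ southeast of $P$, written $P\searrow Q$. The number of inversions modulo $\Z\delta$ is $\ell(w)=\dim\X^w$.

A \textbf{site} is a point $z=z(j,i):=(j+\hf,i+\hf)$ with $i,j\in\Z$. The \textbf{corner} of $M$ at $z$ is the submatrix with rows $>i$ and columns $\le j$. It has finitely many nonzero entries, and its rank $r_M(z)$ depends only on $\I M\I$. Thus $r_w(z)$ is the number of dots northwest of $z$. If $s_w(z)$ is the number of dots southeast of $z$, then $r_w(z)-s_w(z)=j-i+\ind(w)$. We have $\X^w=\bigsqcup_{x\le w}\I x\I/\I$, where
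\[
x\le w\iff \ind(x)=\ind(w)\ \text{ and }\ d_x:=r_w-r_x\ge0 .
\]
We call $d_x$ the \textbf{depth function} of $x$; the permutation $w$ will always be clear.

A \textbf{box} is a rectangle whose southwest, northwest, southeast and northeast vertices are sites $z,z',z'',z^+$, in this order. By inclusion--exclusion, in any box
\begin{equation}\label{eq:box}
\#\{\text{dots of }x\}=\#\{\text{dots of }w\}+d_x(z)+d_x(z^+)-d_x(z')-d_x(z'').
\end{equation}

Let $[P,Q]$ be the open rectangle with opposite vertices $P$ and $Q$. It is \textbf{thin} if its width or its height is less than $n$. In that case its translates by $\Z\delta$ are disjoint, and $P-Q\notin\Z\delta$. To \textbf{switch} two dots $P,Q$ in different strands is to exchange the rows of $P+k\delta$ and $Q+k\delta$ for all $k$. This changes the rank function by the sum of the indicator functions of the rectangles $[P,Q]+k\delta$. The change is a decrease for an inversion and an increase otherwise.

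A site $z$ is \textbf{essential} for $w$ if each dot in the two rows and two columns adjacent to $z$ is southwest or northeast of $z$. The next lemma is the argument of \cite[Lemma 3.10]{Fu}; see \cite[Section 3]{EH} for opposite Schubert varieties.

\begin{lemma}\label{lem:ess}
For every site $z$ there is an essential site $z^*$ such that $(r_M-r_w)(z)\le(r_M-r_w)(z^*)$ for all $M\in G$, and such that the dots southwest (northeast) of $z$ are southwest (northeast) of $z^*$.
\end{lemma}
\begin{proof}
If a row or column adjacent to $z$ has its dot northwest or southeast of $z$, move $z$ across it. Southwest and northeast dots remain so. The difference $r_M-r_w$ does not decrease, because deleting a row or column lowers a rank by at most one and adding one does not lower it. Each move lowers $r_w+s_w$, so the process stops.
\end{proof}

Let $x\le w$, and let $U^-\subset G$ be the group of matrices $g$ with $\det g=1$, $g_{pp}=1$ and $g_{pq}=0$ for $p<q$. The \textbf{chart}
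\[
\X^w_x:=\{g\in U^-: xg\I\in\X^w\}
\]
is an affine open neighborhood of $x$ in $\X^w$. Its coordinates are the entries $g_{pq}$ with $0<p-q\le b$, taken modulo periodicity, for any large $b$. We write $J$ for its ideal in the polynomial ring on these coordinates, and $\m$ for the ideal of the origin. For dots $A,B$ of $x$ with $\col A<\col B$, let $m_{AB}$ be the coordinate that appears in $xg$ in the column of $A$ and the row of $B$. By the Kazhdan--Lusztig lemma \cite[Lemma A.4]{KL}, $\X^w_x$ is the product of $\mathbb A^{\ell(x)}$ with the \textbf{slice} on which $m_{AB}=0$ for all inversions $A\searrow B$ of $x$.

The non-lci locus is closed and $\I$-stable. So for $\ind(w)=0$, the variety $\X^w$ is lci if and only if $\X^w_{\mathrm{id}}$ is. A \textbf{translate} $a\mapsto w(a+k)+l$ of $w$ has an isomorphic Schubert variety. The maps $g\mapsto g^{-1}$ and $g\mapsto(g_{-q,-p})$ on $U^-$ show that the lci property is also preserved by inverting $w$ and by rotating its dots through $180^\circ$.

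Any $n'\ge2$ strands of $w$ determine an affine permutation $w'$ of period $n'$ and index $0$, by deleting the other rows and columns. The following is a case of the interval pattern argument of \cite{WY08}.

\begin{lemma}\label{lem:restrict}
Suppose that no dot outside the chosen strands has dots of the chosen strands both to its northwest and to its southeast. If $\X^w$ is lci, then so is $\X^{w'}$.
\end{lemma}
\begin{proof}
Let $x$ be obtained from $w$ by replacing $w'$ with the identity. Rank functions add over direct sums, so $\X^{w'}_{\mathrm{id}}$ is a closed subvariety of the slice at $x$. For a dot outside the chosen strands, count the chosen dots to its northwest and to its southeast. The difference of the two counts is the same for $w$ and $x$, and their minimum is $0$ for both. Hence the counts agree, and $\ell(w)-\ell(x)=\ell(w')$. The slice is reduced and irreducible of this dimension, so it equals $\X^{w'}_{\mathrm{id}}$.
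\end{proof}

We use two results from finite type.

\begin{thm}[{\cite[Theorem 1.1]{UW}}]\label{thm:UW}
The Schubert variety of $\sigma\in S_k$ is lci if and only if $\sigma$ avoids the patterns \eqref{eq:six}.
\end{thm}

\begin{thm}[{\cite[Section 3]{Fu}, \cite[Section 3]{WY08}}]\label{thm:Fu}
For $\sigma\in S_k$, the matrix Schubert variety $\mathsf M_\sigma=\{A\in \mathrm{Mat}_k(\C):r_A\le r_\sigma\}$ is irreducible and Cohen--Macaulay, and is smooth at $\sigma$. Its ideal is generated by the minors of size $r_\sigma(z)+1$ of the corners at the essential sites $z$. The same minors of a generic unitriangular matrix generate the ideal of the chart at the identity of the Schubert variety of $\sigma$.
\end{thm}

\section{Two families of local complete intersections}

\subsection{Affine permutations avoiding the six patterns}

\begin{prop}\label{prop:avoid}
If $w$ avoids the patterns \eqref{eq:six}, then $\X^w$ is lci.
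\end{prop}
\begin{proof}
We may assume $\ind(w)=0$. Choose $b\ge1$ at least the width of every inversion. Then $|w(a)-a|\le b$, and essential sites $z(j,i)$ satisfy $|i-j|\le b$.

We first forget periodicity. Let $R_\infty=\C[g_{pq}:0<p-q\le b]$, graded by $\deg g_{pq}=\epsilon_p-\epsilon_q\in\bigoplus_{\Z}\Z$, and let $g$ be the unitriangular band matrix with these entries. Let $J_\infty$ be generated by the minors of size $r_w(z)+1$ of the corners of $g$ at the essential sites $z$. Those coming from $z(j,i)$ involve only indices in $[j-2b,j+b]$, and their number is bounded. Translation by $n$ preserves $J_\infty$ and acts freely on nonzero degrees. So $J_\infty$ has a translation-invariant minimal set of homogeneous generators, consisting of a finite number $\gamma$ of orbits.

We claim that $\gamma=nb-\ell(w)$. Let $w_k\in S_{kn}$ have the relative order of $w(1),\ldots,w(kn)$. Then $|w_k(a)-a|\le b$ for all $a$, and $w_k(a)=w(a)$ for $b<a\le kn-b$. Let $J_k$ be the ideal of its chart at the identity, in the variables of $R_\infty$ with indices in $[1,kn]$. By Theorem~\ref{thm:UW}, the minimal number of generators of $J_k$ is its height, which is $(nb-\ell(w))k+O(1)$.

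On the other hand, the generators of $J_k$ given by Theorem~\ref{thm:Fu} agree with those of $J_\infty$ for $3b<j<kn-3b$. The remaining generators of either ideal involve no index in $K=[6b,kn-6b]$. A monomial whose degree is supported in $K$ involves only indices in $K$, so $J_k$ and $J_\infty$ have the same minimal generators in such degrees. Only $O(1)$ of the given generators of $J_k$ have other degrees. Hence $J_k$ has $\gamma k+O(1)$ minimal generators, and the claim follows.

Now impose $g_{p+n,q+n}=g_{pq}$. The image of $J_\infty$ defines a scheme $V\subset\mathbb A^{nb}$ by $nb-\ell(w)$ equations. A point $g$ of $V$ lies in some $\I u\I$, and $r_u\le r_w$ by Lemma~\ref{lem:ess}. For $i\ll j$ we have $r_w(z(j,i))=j-i\le r_g(z(j,i))$, so $\ind(u)=0$. Thus $u\le w$, and $\det g$, a polynomial in $t^{-1}$ with constant term $1$, equals $1$. So $V_{\mathrm{red}}=\X^w_{\mathrm{id}}$, and $V$ is an irreducible complete intersection.

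It remains to find a smooth point of $V$. Let $g=hwh'\in V$ with $h,h'\in\I$, let $\xi$ be a tangent vector at $g$, and put $\xi'=h^{-1}\xi h'^{-1}$. Then $w+\varepsilon\xi'$ satisfies the essential determinantal equations modulo $\varepsilon^2$. If the dot $B$ is northeast of the dot $A$, then $[A,B]$ contains an essential site by Lemma~\ref{lem:ess}, and so $\xi'$ vanishes in the column of $A$ and row of $B$. Therefore $w^{-1}\xi'$, and hence its conjugate $g^{-1}\xi$, lies in a fixed $\ell(w)$-dimensional space modulo $\operatorname{Lie}\I$. Since $g^{-1}\xi$ is supported on $p>q$, its class determines $\xi$. So $V$ is smooth at $g$, and therefore reduced.
\end{proof}

\subsection{Spirals}

\begin{defn}
Let $p\ge0$ and $q\ge1$ with $p+q=n-1$. For $\alpha\in S_p$, $\beta\in S_q$ and $m\ge2$, the \textbf{spiral} $w(\alpha,\beta,m)$ is
\[
[\alpha_1,\ldots,\alpha_p,\ \beta_1+p+1,\ldots,\beta_q+p+1,\ p+1-mn].
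\]
\end{defn}

\begin{prop}\label{prop:spiral}
Let $w=w(\alpha,\beta,m)$. If $\alpha$ and $\beta$ avoid \eqref{eq:block}, then $\X^w$ is lci. If $\X^w$ is lci, then $\alpha$ and $\beta$ avoid \eqref{eq:six}.
\end{prop}
\begin{proof}
Let $W$ be the variety of $n\times n$ matrices $g$ over $\C[t]/(t^{m+1})$ such that
\[
g(0)=\begin{bmatrix}A&*\\0&B'\end{bmatrix},\qquad B'=\begin{bmatrix}*&*\\B&*\end{bmatrix},\qquad A\in\mathsf M_\alpha,\quad B\in\mathsf M_\beta,
\]
where $B'$ has size $q+1$. It is the product of $\mathsf M_\alpha\times\mathsf M_\beta$ with an affine space. Write $\det g=\sum c_it^i$, and let $V\subset W\cap\{c_m\ne0\}$ be the subscheme defined by
\begin{equation}\label{eq:det}
\det B'=c_1=\cdots=c_{m-1}=0 .
\end{equation}

A matrix in $\I u\I$ reduces to a point of $V$ if and only if $\ind(u)=-m$ and $r_u\le r_w$ at $z(n,n)$, $z(p,p)$, $z(n,p)$ and the sites inside the blocks $\alpha$ and $\beta$. We claim that this is equivalent to $u\le w$. If the two columns, or the two rows, adjacent to an essential site belong to one block, then the site is inside that block. Otherwise, inspection of the block boundaries shows that the site is, modulo $\Z\delta$, one of $z(p,p)$, $z(n,n)$ or $z_k=z(n,p-kn)$. For $k<0$ we have $r_u(z_k)\le r_u(z(n,n))=0$. For $k\ge0$, a strand with $c$ dots southeast of $z_0$ has $\max(0,c-k)$ dots southeast of $z_k$. Only one strand of $w$ has such dots, so
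\[
s_u(z_k)\le\max(0,s_u(z_0)-k)\le\max(0,s_w(z_0)-k)=s_w(z_k).
\]
The claim follows from Lemma~\ref{lem:ess}. On $\X^w$ we have $t^{m+1}E_n\subset L_0$. Taking columns therefore identifies $V_{\mathrm{red}}$ with an open subset of the vector bundle $\bigoplus_{j=1}^nL_j/t^{m+1}E_n$ over $\X^w$, meeting every fiber. In particular $V$ is irreducible.

The variety $W$ is smooth at $w$. There the differentials of the equations \eqref{eq:det} are, up to sign, those of the first $m$ coefficients of $g_{p+1,n}$, which are free coordinates on $W$. So $V$ is smooth of codimension $m$ at $w$. Since $W$ is Cohen--Macaulay, \eqref{eq:det} is a regular sequence along $V$, and $V$ is reduced. By \cite[Theorem 2.3.4]{BH}, $\X^w$ is lci if and only if $W$ is lci at every point of $V$.

All invertible $A\in\mathsf M_\alpha$ and $B\in\mathsf M_\beta$ occur in $V$, so Theorem~\ref{thm:UW} gives the second statement. For the first, let $\sigma\in S_k$ avoid \eqref{eq:block}. Then $[\sigma_1+k,\ldots,\sigma_k+k,k,\ldots,1]\in S_{2k}$ avoids \eqref{eq:six}. Its chart at the identity is the product of $\mathsf M_\sigma$ with an affine space, so $\mathsf M_\sigma$ is lci. Hence $W$ is lci.
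\end{proof}

\begin{example}
For $n=2$, the spiral $w=[2,-3]$ has an lci Schubert variety. Its values at $-1,1,2,3,4,6$ are $0,2,-3,4,-1,1$, so it contains $351624$.
\end{example}

\section{Obstructions from syzygies}

In this section $x\le w$, and we work in the chart $\X^w_x$.

\begin{defn}
A pair $(A,B)$ of dots of $x$ is \textbf{admissible} if $B$ is northeast of $A$, the rectangle $[A,B]$ is thin, and $d_x\ge1$ on it. It \textbf{covers} the sites in $[A,B]$.
\end{defn}

Switching an admissible pair gives an element $\le w$. Hence the coordinate axis of $m_{AB}$ lies in $\X^w_x$. We use such axes to detect minimal generators, much as partial permutation matrices are used in \cite{GY}.

\begin{lemma}\label{lem:syz}
Let $\xi,\eta,\zeta$ be coordinates whose axes lie in $\X^w_x$, and let $\langle f\rangle$ be the coefficient of $\eta\zeta$ in $f$. Then $\langle\m J\rangle=0$. If $\X^w$ is lci, and $\sum h_if_i=0$ with $h_i\in\m$ and $f_i\in J$, then $\sum\frac{\partial h_i}{\partial\xi}(0)\langle f_i\rangle=0$.
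\end{lemma}
\begin{proof}
None of the monomials $1,\xi,\eta,\zeta$ appears in an element of $J$. So $\partial/\partial\xi$ and $\langle\ \rangle$ are functionals on $\m/(\m^2+J)$ and $J/\m J$. If $\X^w$ is lci, then $J/J^2$ is free near the origin, so $\m/(\m^2+J)\otimes J/\m J\to\m J/(\m^2J+J^2)$ is an isomorphism. Thus $\sum h_i\otimes f_i=0$.
\end{proof}

Write $\NW(z)$, $\NE(z)$, $\SW(z)$ for the sets of dots of $x$ in these directions from a site $z$. Label the rows and columns of $xg$ by the dots of $x$. In the corner at $z$, the submatrix with rows and columns $\NW(z)$ is unitriangular. Its Schur complement $F=(F_{AB})$, with $A\in\SW(z)$ and $B\in\NE(z)$, therefore has polynomial entries, and $F_{AB}\equiv m_{AB}$ modulo $\m^2$. On $\X^w_x$ it has rank at most $d_x(z)$.

Suppose that $d_x(z)=1$, and that $(A_1,B_1)$ and $(A_2,B_2)$ are disjoint admissible pairs covering $z$. Take $\eta=m_{A_1B_1}$ and $\zeta=m_{A_2B_2}$. The coordinates $m_{A_1B_2}$ and $m_{A_2B_1}$ differ from $\eta$, so
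\begin{equation}\label{eq:Delta}
\Delta:=F_{A_1B_1}F_{A_2B_2}-F_{A_1B_2}F_{A_2B_1}\in J\qquad\text{and}\qquad\langle\Delta\rangle=1 .
\end{equation}

\begin{lemma}\label{lem:cramer}
Let $d_x(z)=1$. Suppose that $z$ is covered by three distinct admissible pairs, two of which share a dot, the third being disjoint from both. Then $\X^w$ is not lci.
\end{lemma}
\begin{proof}
Say the pairs are $(A_0,B_1)$, $(A_1,B_1)$, $(A_2,B_2)$; a shared southwest dot is treated in the same way. The three maximal minors of the submatrix of $F$ on these dots lie in $J$, and satisfy a relation
\[
F_{A_0B_1}\Delta\pm F_{A_1B_1}\Delta'\pm F_{A_2B_1}\Delta''=0 .
\]
If $\X^w$ were lci, Lemma~\ref{lem:syz} with $\xi=m_{A_0B_1}$ would give $\langle\Delta\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $x\le y\le w$, and let $z,z',z'',z^+$ be a box with
\[
d_x(z)=d_y(z)=1,\qquad d_x(z')=d_x(z'')=0,\qquad d_y(z^+)<d_x(z^+).
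\]
Suppose that $x$ has exactly two dots $B_1,B_2$ in the box, and that there are disjoint admissible pairs $(A_1,B_1)$, $(A_2,B_2)$ covering $z$. Then $\X^w$ is not lci.
\end{lemma}
\begin{proof}
Suppose $\X^w$ is lci, and compute in its local ring $\mathcal O$ at $x$. Let $\rho_B$ be the row of $xg$ labeled by $B$, and $F_B$ the corresponding row of $F$. Since $d_x(z')=0$, every row north of $z'$ is, west of $z$, a combination of the rows $\NW(z')\subset\NW(z)$. In particular $F_B=0$ for $B$ north of $z'$. Since $d_x(z'')=0$, for each $B\in\NE(z^+)$ there are $\kappa_C\in\mathcal O$ with
\begin{equation}\label{eq:rows}
\rho_B=\sum_{C\in\NW(z'')}\kappa_C\,\rho_C\qquad\text{west of }z''.
\end{equation}
Restrict to the columns west of $z$ and reduce modulo the rows $\NW(z)$. We get $\kappa_{B_1}F_{B_1}+\kappa_{B_2}F_{B_2}=0$. Let $\mathfrak a\subset\mathcal O$ be generated by the entries of $F$. Cramer's rule gives $\kappa_{B_i}\Delta\in\mathfrak a\cdot(J/J^2)$ for $i=1,2$. By \eqref{eq:Delta} we have $\Delta\notin\m J$, so $\Delta$ belongs to a basis of the free $\mathcal O$-module $J/J^2$. Hence $\kappa_{B_1},\kappa_{B_2}\in\mathfrak a$.

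Now restrict to $\X^y$, where $\mathfrak a$ vanishes because $r_y(z)=r_x(z)$. There \eqref{eq:rows} involves only $\NW(z^+)$ and $\NW(z)\setminus\NW(z')$. The coefficients of the second set vanish, because west of $z$ the other rows in \eqref{eq:rows} are combinations of the rows $\NW(z')$, and the rows $\NW(z)$ are independent. So the corner at $z^+$ has rank $r_x(z^+)$ on a neighborhood of $x$ in $\X^y$. Its generic rank on $\X^y$ is $r_y(z^+)>r_x(z^+)$, a contradiction.
\end{proof}

We now apply these lemmas to the patterns \eqref{eq:six}. The dots of an occurrence are always listed from west to east.

\begin{prop}\label{prop:inner}
If $w$ has an occurrence of $52341$, $53241$ or $52431$ whose first and last dots span a thin rectangle, then $\X^w$ is not lci.
\end{prop}
\begin{proof}
Let $x$ be obtained by switching these two dots. Then $d_x=1$ on the rectangle, and its closure contains five dots of $x$ forming $12345$, $13245$ or $12435$. Some site has three of them to its southwest and two to its northeast, or vice versa. All six resulting pairs are admissible, and Lemma~\ref{lem:cramer} applies.
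\end{proof}

\begin{prop}\label{prop:five}
If every inversion of $w$ is thin and $w$ contains $42513$ or $35142$, then $\X^w$ is not lci.
\end{prop}
\begin{proof}
By rotation we may assume that $N,Y,C,S,D$ is an occurrence of $42513$. This pattern is an involution, so after inverting $w$ we may assume that $R=[N,S]$ has height less than $n$. Let $R'=[C,D]$, and consider the box with
\[
z=(\col C-\hf,\ \row D-\hf),\qquad z^+=(\col S+\hf,\ \row N+\hf).
\]
We have $z\in R$ and $z^+\in R'$. As $R$ and $R'$ are thin, no translate of $R$ contains $z',z''$ or $z^+$, and no translate of $R'$ contains $z,z'$ or $z''$.

Let $y$ be obtained from $w$ by switching $N$ and $S$. The dots $S,Y,D,N$ lie in different strands, so $Y$ and $D$ are dots of $y$. Let $C'$ be the dot of $y$ in the column of $C$. Either $C'=C$, or $C=N+k\delta$ with $k\ge1$ and $\row C'=\row S+kn$. In both cases $\row N<\row C'\le\row C$. Let $x$ be obtained from $y$ by switching $C'$ and $D$. Since $z^+\in[C',D]\subset R'$, the depths of $x$ and $y$ are as in Lemma~\ref{lem:box}. By \eqref{eq:box}, $x$ has at least two dots in the box.

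We claim that the dots of $x$ in the rows of $S$ and $Y$ lie in the closure of $R$, southwest of $z$. This is true of the dots of $y$ in these rows. Such a dot $A$ is moved by the second switch only if $A=C'-k\delta$ with $k\ge1$, and it then moves east to the column of $D-k\delta$. Suppose that this column is east of $C$. Then $N\searrow D-k\delta$ is an inversion of $w$ of width greater than $\col C-\col A=kn$ and of height greater than $kn$. It is not thin, which proves the claim.

Each of these two dots forms an admissible pair with each dot of $x$ in the box. If there are two dots in the box we apply Lemma~\ref{lem:box}, and if there are more we apply Lemma~\ref{lem:cramer}.
\end{proof}

Call an occurrence $P,N,Q,C,S,D$ of $351624$ \textbf{tight} if $P,D$ lie in adjacent rows and $Q,C$ lie in adjacent columns. Its \textbf{center} is the site between these rows and these columns.

\begin{prop}\label{prop:six}
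Suppose that $w$ contains $351624$ and avoids the other patterns in \eqref{eq:six}.
\begin{enumerate}[(a)]
\item There is a tight occurrence of $351624$.
\item Let $z$ be the center of a tight occurrence. Let $N^*$ be the northernmost dot northwest of $z$, and $S^*$ the easternmost dot southeast of $z$. If $[N^*,S^*]$ is thin, then $\X^w$ is not lci.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Choose an occurrence minimizing $(\row D-\row P)+(\col C-\col Q)$. Suppose that a dot $E$ has its row between those of $P$ and $D$. By minimality, $E$ is neither west of $N$ nor east of $S$. If $E$ is east of $Q$, then $P,N,Q,E,S$ is a $35142$. Otherwise $N,E,C,S,D$ is a $42513$. So the rows are adjacent, and by symmetry so are the columns.

(b) Every dot $E$ northwest of $z$ is east of $P$ and south of $C$. Indeed, otherwise $E,P,C,S,D$ is a $42513$, or $P,E,Q,C,S$ is a $35142$, or $E,P,N,C,S$ is a $52341$. By symmetry, every dot southeast of $z$ is north of $Q$ and west of $D$.

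Let $\Omega$ be the set of sites where $r_w\ge1$ and $s_w\ge1$. We claim that its indicator function is the depth function of some $x\le w$. Use \eqref{eq:box} to define the number of dots of $x$ in each unit box $u,u',u'',u^+$. If $u',u''\in\Omega$, then all four sites are in $\Omega$. If $u'$ or $u''$ is in $\Omega$ but $u$ and $u^+$ are not, then $w$ has a dot in the box. So these numbers are nonnegative. They sum to $1$ in each row and column, since $\Omega$ meets each line of sites in a finite set. This proves the claim.

Consider the box with vertices $z$ and $z^+=(\col S^*+\hf,\row N^*+\hf)$. We have $z',z''\notin\Omega$, while $z\in\Omega$ and $z^+\in[C,D]\subset\Omega$. A dot $E$ of $w$ in the box would make $P,N^*,Q,E,S^*$ a $35142$. So $x$ has exactly two dots in the box, by \eqref{eq:box}. Applying \eqref{eq:box} to the first column of the box, to its first row, and to their intersection shows that one of the two is in the column of $C$ and the other in the row of $D$.

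The rotated argument gives two dots of $x$ southwest of $z$. One is in the column of $Q$, weakly north of the southernmost dot of $w$ southeast of $z$. The other is in the row of $P$, weakly east of the westernmost dot of $w$ northwest of $z$. The dots of $x$ in the columns of $Q$ and $C$ therefore span a rectangle of width $1$ in $\Omega$, and those in the rows of $P$ and $D$ span one of height $1$ in $\Omega$. These are disjoint admissible pairs covering $z$.

Let $y$ be obtained from $w$ by switching $N^*$ and $S^*$. As $[N^*,S^*]$ is thin, we have $d_y\le d_x$, $d_y(z)=1$ and $d_y(z^+)=0$. Now apply Lemma~\ref{lem:box}.
\end{proof}

\section{Classification of the lci Schubert varieties}

This section is devoted to our main theorem.

\begin{thm}\label{thm:main}
Let $w$ be an affine permutation. The Schubert variety $\X^w$ is a local complete intersection if and only if one of the following holds:
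\begin{enumerate}[(a)]
\item $w$ avoids $52341$, $53241$, $52431$, $35142$, $42513$ and $351624$;
\item $w$ or $w^{-1}$ is a translate of a spiral $w(\alpha,\beta,m)$ in which $\alpha$ and $\beta$ avoid $4123$, $4213$, $4132$, $35142$, $42513$ and $351624$.
\end{enumerate}
\end{thm}

The previous sections suffice when all inversions are thin. The remaining case rests on the following statement.

\begin{prop}\label{prop:thick}
If $\X^w$ is lci and $w$ has an inversion that is not thin, then $w$ or $w^{-1}$ is a translate of a spiral.
\end{prop}

For strands $\cN$ and $\cS$, let $c(\cN,\cS)$ be the number of dots of $\cS$ southeast of a given dot of $\cN$. There is a non-thin inversion from $\cN$ to $\cS$ if and only if $c(\cN,\cS)\ge3$. Fix such a pair of strands.

Their \textbf{band} $\Omega$ is the set of points that are southeast of a dot of $\cN$ and northwest of a dot of $\cS$. Put $\cN^-=\cN-(0,n)$ and $\cS^+=\cS+(0,n)$. A point outside the rows and columns of $\cS$ has no dot of $\cS$ to its southeast exactly when it has a dot of $\cS^+$ to its northwest, and it then has a dot of $\cN$ to its northwest. Replacing $\cN$ by $\cN^-$ lowers the rank function by $1$ southeast of $\cN$, and replacing $\cS$ by $\cS^+$ raises it by $1$ southeast of $\cS^+$. Making both replacements, which we call \textbf{contracting} the band, therefore lowers the rank function by the indicator function of $\Omega$.

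For $N\in\cN$ let $K_N=[N,N+(n,-n)]$. This square lies in $\Omega$. One row and one column of $\cS$ pass through it, and divide it into four \textbf{quarters}.

\begin{lemma}\label{lem:square}
Let $v\le w$ have $\cN$ and $\cS$ among its strands. Let $z$ be a site in the southeast quarter of $K_N$ with $d_v(z)=0$. If $v$ has a dot $E\in K_N$ that is southwest or northeast of $z$, then $\X^w$ is not lci.
\end{lemma}
\begin{proof}
Let $x$ be obtained from $v$ by contracting the band. Then $d_x\ge1$ on $\Omega$ and $d_x(z)=1$. The vertices $U=N-(0,n)$ and $U'=N+(n,0)$ of $K_N$ are dots of $x$. Let $T$ and $T'$ be the dots of $\cS^+$ whose column, respectively row, meets $K_N$. As $\cS$ has a dot southeast of $N+(n,-n)$, the dot $T$ is south of $K_N$ and $T'$ is east of it.

The rectangles $[T,U']$ and $[U,T']$ are thin and contain $z$. They are southeast of $N$, and are northwest of $T+(n,0)\in\cS$ and $T'-(0,n)\in\cS$ respectively. So $(T,U')$ and $(U,T')$ are admissible. One of $(E,U')$ and $(U,E)$ is a third admissible pair covering $z$, and Lemma~\ref{lem:cramer} applies.
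\end{proof}

\begin{lemma}\label{lem:band}
Let $\X^w$ be lci, and let $c=c(\cN,\cS)\ge3$. If a strand $\cY$ meets the band, then $(c(\cN,\cY),c(\cY,\cS))$ is $(1,c)$ or $(c,1)$.
\end{lemma}
\begin{proof}
Let $Y\in\cY$. If $Y$ lies in a square $K_N$, then Lemma~\ref{lem:square} with $v=w$ shows that it lies in the northwest quarter. This gives $(1,c)$. If $Y$ lies in an $n\times n$ square with southeast vertex in $\cS$, then the same argument for $w^{-1}$ gives $(c,1)$.

Otherwise $Y$ is southeast of a dot of $\cN^-$ and northwest of a dot of $\cS^+$. Let $x$ be obtained from $w$ by contracting the band. Let $U'$ be the first dot of $\cN^-$ east of $Y$, and $T'$ the first dot of $\cS^+$ north of $Y$. Then
\[
\col U'<\col Y+n<\col T',\qquad \row T'<\row Y+n<\row U'.
\]
Let $T$ be the last dot of $\cS^+$ west of $U'$, and $U$ the last dot of $\cN^-$ south of $T'$. They precede $T'$ and $U'$ in their strands, so $T$ is south of $Y$ and $U$ is west of $Y$. The rectangles $[T,U']$, $[Y,U']$ and $[U,T']$ are thus thin, and contain the site $z=(\col U'-\hf,\row T'-\hf)$. They lie in $\Omega$, because a dot of $\cN^-$ moved west or north by $n$ is in $\cN$, and a dot of $\cS^+$ moved east or south by $n$ is in $\cS$. This contradicts Lemma~\ref{lem:cramer}.
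\end{proof}

\begin{example}
For $w=[6,2,-2]$ the three strands have $c(\cN,\cS)=3$ and $c(\cN,\cY)=c(\cY,\cS)=2$, so $\X^w$ is not lci. Its singularity is that of the minimal nilpotent orbit closure of $\mathfrak{sl}_3$.
\end{example}

Call a third strand \textbf{high} if its dots are southeast of no dot of $\cN$, and \textbf{low} if they are northwest of no dot of $\cS$. A third strand that misses the band is high or low, but not both. Inverting $w$ exchanges the two notions.

Let $\cY$ be high, fix $N\in\cN$, and let $Y\in\cY$ be the dot with $\col N-n<\col Y<\col N$. Then $Y$ is northwest of $N-(0,n)$. For another strand $\cZ$, let $\epsilon(\cZ)\in\{0,1\}$ be the number of its columns between $\col Y$ and $\col N$, and let $\eta(\cZ)$ be the number of its rows between $\row N-n$ and $\row Y$. Moving from $N$ to $N-(0,n)$ and then to $Y$ gives
\begin{equation}\label{eq:count}
c(\cY,\cZ)=c(\cN,\cZ)-1+\epsilon(\cZ)+\eta(\cZ)\qquad\text{whenever }c(\cN,\cZ)\ge1 .
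\end{equation}

To rule out having both high and low strands, we first treat two special cases.

\begin{lemma}\label{lem:special}
Let $n=4$. In each of the following cases $\X^w$ is not lci.
\begin{enumerate}[(a)]
\item For some even $d\ge10$, $w(a)=a$ for even $a$ and $w(a)=a-d$ for odd $a$.
\item For some $m\ge2$, $\{w(1),w(2)\}=\{4m-1,4m\}$ and $\{w(3),w(4)\}=\{-3,-2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Case (a).} Here $w$ avoids $321$, hence the five shorter patterns in \eqref{eq:six}. The dots in columns $-2,0,1,2,d-3,d-1$ form a tight $351624$, with $N^*=(0,0)$ and $S^*=(d-3,-3)$. Their rectangle has height $3$, so Proposition~\ref{prop:six} applies.

\textbf{Case (b).} We first note that $\X^w$ is, as a set, defined by $E_0\subset L_4\subset E_{4m}$, together with $L_1\subset E_{4m-1}$ if $w(1)<w(2)$ and $E_{-3}\subset L_3$ if $w(3)<w(4)$. Indeed, the other essential sites are the $z(4,4k)$, modulo $\Z\delta$. Their conditions say that the Jordan type of $t$ on $L_4/E_0$ is dominated by $(m,m)$, which is true of every partition of $2m$ with parts at most $m$.

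We use the chart at the minimal point $x(a)=a+2m-4$. Let $h=g^{-1}$; its entries are polynomials in the coordinates. The inclusions $E_0\subset L_4\subset E_{4m}$ give
\begin{equation}\label{eq:gh}
g_{pq}\in J\ \ (p>2m+4,\ q\le4),\qquad h_{pq}\in J\ \ (p>4,\ q\le4-2m),
\end{equation}
and the translates of these statements by multiples of $4$. All four inclusions concern only entries of $g$ and $h$ with $p-q>2m$. If $p-q=2m-1$, then on the axis of $g_{pq}$ we have $h-1=-(g-1)$. So this axis lies in $\X^w_x$.

Define $4\times4$ matrices by $\Phi_{ij}=g_{2m+i,\,j}$ and $\Psi_{ij}=h_{i,\,j-2m}$. Their entries lie in $\m$, and those of $\Phi$ are distinct coordinates. By \eqref{eq:gh} and periodicity, modulo $J$ we have
\[
(\Phi\Psi)_{ij}\equiv(gh)_{2m+i,\,j-2m}=0,\qquad(\Psi\Phi)_{ij}\equiv(hg)_{i,\,j-4m}=0 .
\]
Associativity gives the relation
\[
\sum_i\Phi_{i4}(\Phi\Psi)_{1i}-\sum_j\Phi_{1j}(\Psi\Phi)_{j4}=0 .
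\]
Take $\xi=g_{2m+3,4}=\Phi_{34}$, $\eta=g_{2m+1,2}$ and $\zeta=g_{2,3-2m}$. If $\X^w$ were lci, Lemma~\ref{lem:syz} would give $\langle(\Phi\Psi)_{13}\rangle=0$. But the quadratic part of $(\Phi\Psi)_{13}$ is $-\sum_jg_{2m+1,j}\,g_{j,3-2m}$, in which $\eta\zeta$ appears.
\end{proof}

\begin{lemma}\label{lem:four}
Let $n=4$, and suppose that $c=c(\cN,\cS)\ge3$ is maximal among all pairs of strands. If the other two strands are a high strand $\cY$ and a low strand $\cT$, then $\X^w$ is not lci.
\end{lemma}
\begin{proof}
Translate so that $N=(0,0)$. By \eqref{eq:count} for $w^{-1}$ we have $c(\cN,\cT)\ge c-1$. So \eqref{eq:count} applies to both $\cS$ and $\cT$, and $c(\cY,\cS)$, $c(\cY,\cT)$ are positive.

\textbf{Case 1} (some $\cZ\in\{\cS,\cT\}$ has $c(\cN,\cZ)=c$ and $c(\cY,\cZ)=c-1$). Then $\epsilon(\cZ)=\eta(\cZ)=0$. So for the pair $(\cN,\cZ)$, the site $z=(\col Y+4-\hf,\ \row Y+\hf)$ is in the southeast quarter of $K_N$. No dot of $\cY$ is northwest of $z$. Let $\cZ'$ be the other one of $\cS,\cT$.

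Suppose $\epsilon(\cZ')=0$. The dot $Z'\in\cZ'$ whose column meets $K_N$ is the first one east of $Y$, so $Y\searrow Z'$. Switching them gives $v\le w$ with $d_v(z)=0$, and the dot $(\col Z',\row Y)$ of $v$ is in $K_N$, southwest of $z$. Suppose $\eta(\cZ')=0$. Then we switch $Y+\delta$ with the dot of $\cZ'$ whose row meets $K_N$, and likewise obtain a dot of $K_N$ northeast of $z$. In both situations Lemma~\ref{lem:square} applies.

Otherwise $\epsilon(\cZ')=\eta(\cZ')=1$. Then \eqref{eq:count} and the maximality of $c$ force $c(\cN,\cZ')=c-1$. These data determine $w$: we have $Y=(-2,-2)$, $(1,3-4c)\in\cZ$ and $(3,5-4c)\in\cZ'$. This is Lemma~\ref{lem:special}(a) with $d=4c-2$.

\textbf{Case 2} (Case 1 holds for neither $w$ nor $w^{-1}$). Then $c(\cY,\cS)=c$ and $c(\cN,\cT)=c$, and consequently $c(\cY,\cT)=c$. So $\epsilon+\eta=1$ for both $\cS$ and $\cT$. If $\epsilon(\cS)\ne\epsilon(\cT)$, then $Y=(-2,-2)$ and the two remaining strands contain $(1,1-4c)$ and $(3,3-4c)$. This is Lemma~\ref{lem:special}(a) with $d=4c$. If $\epsilon(\cS)=\epsilon(\cT)$, then $Y$ is adjacent in both row and column to $N$ or to $N-\delta$. Since $c(\cN,\cS)=c(\cN,\cT)$, the dots of $\cS$ and $\cT$ also come in adjacent pairs. So a translate of $w$ is as in Lemma~\ref{lem:special}(b), with $m=c-1$.
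\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
Let $c\ge3$ be the maximum of $c(\cN,\cS)$. The \textbf{displacement} $w(a)-a$ is constant on each strand, and strictly decreases along an inversion. Among the pairs with $c(\cN,\cS)=c$, choose one whose displacements differ the least. By Lemma~\ref{lem:band} no strand meets its band, so every other strand is high or low.

Suppose that both kinds occur. Choose a high strand $\cY$ of least displacement and a low strand $\cT$ of greatest displacement. A dot of another high strand is southeast of no dot of $\cN$ or $\cY$. The same holds for $\cS$ and $\cT$, whose dots are southeast of dots of $\cN$. Symmetrically, a dot of another low strand is northwest of no dot of these four strands. By Lemma~\ref{lem:restrict} the four strands define an lci Schubert variety, contradicting Lemma~\ref{lem:four}.

After inverting $w$ if necessary, all other strands are therefore high. By \eqref{eq:count}, every strand $\cY\ne\cS$ has $c(\cY,\cS)\in\{c-1,c\}$. Call it an $\alpha$-strand in the first case and a $\beta$-strand in the second. Since $c-1\ge2$, Lemma~\ref{lem:band} shows that no $\alpha$-dot is southeast of a $\beta$-dot.

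Translate so that $\cS$ has a dot in column $n$. The $\beta$-dots in columns $1,\ldots,n-1$ lie in one horizontal strip between consecutive rows of $\cS$, and the $\alpha$-dots in these columns lie in the strip just below. Hence the $\alpha$-dots occupy columns $1,\ldots,p$ for some $p\le n-2$. Their translates by $\delta$ lie in the same strip as the $\beta$-dots and to the east of them, so they are north of them. Thus, after adding a constant, $w=w(\alpha,\beta,c-1)$ for some $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (a) and (b) are sufficient by Propositions~\ref{prop:avoid} and~\ref{prop:spiral}. Conversely, let $\X^w$ be lci. If all inversions of $w$ are thin, then Propositions~\ref{prop:inner}, \ref{prop:five} and~\ref{prop:six} give (a).

Otherwise we may assume $w=w(\alpha,\beta,m)$ by Proposition~\ref{prop:thick}. By Proposition~\ref{prop:spiral}, $\alpha$ and $\beta$ avoid $35142$, $42513$ and $351624$. An occurrence of $4123$, $4213$ or $4132$ in $\alpha$ or $\beta$, followed by the dot in column $n$, would be an occurrence of $52341$, $53241$ or $52431$ of width less than $n$. This is excluded by Proposition~\ref{prop:inner}, so (b) holds.
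\end{proof}

\begin{rmk}
If all inversions of $w$ are thin, then any two strands contribute at most $2$ to $\ell(w)$. So by Proposition~\ref{prop:thick}, every lci Schubert variety of dimension greater than $n(n-1)$ is of type (b).
\end{rmk}

\end{document}
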